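\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Wey}{\mathcal{W}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\qgen}{q_{\mathrm{gen}}}
\newcommand{\qexp}{q_{\mathrm{exp}}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Grass}{Gr}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\coker}{coker}

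\begin{document}
\title{Sharp vanishing ranges for Koszul modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be an $n$-dimensional complex vector space. Papadima and Suciu
showed that the Koszul modules of all $m$-planes $K\subseteq V\wedge V$
with vanishing resonance are zero in some common degree $q(n,m)$, and
asked for its value. We prove that
$q(n,m)=\min\{n-3,\binom n2-m\}$. For a general $m$-plane, we show that
vanishing begins in a degree of order $n^2/m$. The number of general
relations needed for vanishing in degree $q$ is $n^2/(q+2)+O(n^{3/2})$,
uniformly in $q$. The exact value predicted by counting dimensions can
be wrong: a parity obstruction disproves the generic vanishing
conjecture of Aprodu, Farkas, Raicu, and Suciu for every $n=2^k+1\ge 9$.
Finally, when no condition is placed on the resonance, the regularity of
a Koszul module can be doubly exponential in $n$.
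\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sect:intro}

\subsection{Koszul modules with vanishing resonance}
Let $V$ be a complex vector space of dimension $n\ge 3$. In \cite{PS},
Papadima and Suciu attach to each subspace $K\subseteq V\wedge V$ a
graded $\Sym(V)$-module $\Wey(V,K)$, the {\em Koszul module}, and a cone
$\RR(V,K)\subseteq V^*$, the {\em resonance variety}. The module has
finite length exactly when the cone is $\{0\}$. According to
\cite[Theorem 1.1]{PS}, the set
\[
U_{n,m}=\{K\in\Grass_m(V\wedge V)\mid \RR(V,K)=\{0\}\}
\]
is open, it is non-empty precisely for $2n-3\le m\le\binom n2$, and
there is a degree $q$ in which $\Wey(V,K)$ vanishes for all
$K\in U_{n,m}$ at once. Let $q(n,m)$ be the least such $q\ge0$. The
problem of computing this number is raised at the end of
\cite[\S 2]{PS}, where it is solved for $m\ge\binom n2-1$.

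Aprodu, Farkas, Papadima, Raicu, and Weyman \cite{AFPRW} proved that
$q(n,m)\le n-3$, with equality for $m=2n-3$. From this they obtained a
new proof of the generic Green conjecture \cite{AFPRW-green}. Their
theorem has been extended to arbitrary characteristic, with the bound
$2n-7$, by Raicu and VandeBogert \cite{RV}, and to strongly isotropic
resonance by Aprodu, Farkas, Raicu, and Suciu \cite{AFRS}. None of these
bounds takes $m$ into account. In Propositions \ref{prop:upper} and
\ref{prop:lower}, we settle the problem in the whole range.

\begin{theorem}
\label{thm:uniform}
For all $n\ge3$ and $2n-3\le m\le\binom n2$,
\[
q(n,m)=\min\Big\{n-3,\ \binom n2-m\Big\}.
\]
\end{theorem}

\subsection{Generic Koszul modules}
Theorem \ref{thm:uniform} describes the worst $m$-planes in $U_{n,m}$.
General $m$-planes behave much better. Let $\mu(n,q)$ be the least
dimension of a subspace $K$ with $\Wey_q(V,K)=0$. By semicontinuity,
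$\Wey_q(V,K)=0$ for a general $m$-plane $K$ if and only if
$m\ge\mu(n,q)$. The results quoted above give $\mu(n,q)=2n-3$ for
$q\ge n-3$. In Section \ref{sect:generic}, we treat all smaller degrees.

\begin{theorem}
\label{thm:generic}
Suppose $0\le q\le n-3$. Then:
\begin{enumerate}
\item \label{g1}
$\displaystyle (n+q)\,\frac{n-1}{q+2}\le\mu(n,q)\le
(n+q)\Big\lceil\frac{2n}{q+1}\Big\rceil$.
\item \label{g2}
$\displaystyle \frac{n^2}{q+2}-\frac n2\le\mu(n,q)\le
\frac{n^2}{q+2}+6n(q+2)$.
\end{enumerate}
In particular, $\mu(n,q)=n^2/(q+2)+O(n^{3/2})$, with an absolute
implied constant.
\end{theorem}

The lower bounds come from counting dimensions. Part \eqref{g1} says
that this count is always correct up to a constant factor, and part
\eqref{g2} says that it is asymptotically exact when $q=o(\sqrt n)$.

To compare with Theorem \ref{thm:uniform}, let $\qgen(n,m)$ be the first
degree in which the Koszul module of a general $m$-plane vanishes. The
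dimension count predicts the value
\[
\qexp(n,m)=\Big\lceil\frac{(n-1)(n-2)}{m-n+1}\Big\rceil-2 .
\]

\begin{corollary}
\label{cor:generic}
For $2n-3\le m\le\binom n2$, we have $\qexp\le\qgen\le 6n^2/m$. If
moreover $7(\qexp+3)^3\le n$, then $\qgen\le\qexp+1$.
\end{corollary}

The last hypothesis holds, for instance, if $m\ge 2n^{5/3}$ and $n$ is
large.

\subsection{A parity obstruction}
One would like to know whether $\qgen=\qexp$ always holds. After
$m=2n-3$, the first case to consider is $m=2n-2$, where $\qexp=n-4$.
Here, equality is conjectured for all $n\ge6$ in
\cite[Conjecture 1.7]{AFRS}. The authors of that paper check it for
$n=6,7,8,10$, show that it fails for $n=5$, and report computer
experiments which point to a failure for $n=9$. In Section
\ref{sect:parity}, we show that $5$ and $9$ are the first terms of an
infinite sequence of exceptions.

\begin{theorem}
\label{thm:parity}
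If $n\ge5$ is odd and $K\in U_{n,2n-2}$, then
\[
\dim\Wey_{n-4}(V,K)\equiv\binom{2n-5}{n-4}\pmod 2 .
\]
If $n=2^k+1$ with $k\ge2$, then $\Wey_{n-4}(V,K)\ne0$ for every subspace
$K$ of dimension $2n-2$.
\end{theorem}

We do not know whether these are the only exceptions, and we do not
determine $\mu(n,q)$ exactly. When $\sqrt n\ll q\ll n$, our upper and
lower bounds differ by a factor tending to $2$.

\subsection{Non-vanishing resonance}
For a Koszul module of infinite length, the natural substitute for the
vanishing degree is the Castelnuovo--Mumford regularity. By
\cite[Corollary 1.3]{AFRS}, it is at most $n-3$ when the resonance is
strongly isotropic, and the authors ask there for a bound valid for all
$K$. In Section \ref{sect:reg}, we deduce from examples of Koh
\cite{Koh} that any such bound must be at least doubly exponential.

\begin{theorem}
\label{thm:reg}
For each $r\ge2$, there is a pair $(V,K)$ with $\dim V=44r-4$ and
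$\reg\Wey(V,K)\ge 2^{2^{r-1}}-4$.
\end{theorem}

\section{Koszul modules and closed forms}
\label{sect:forms}

\subsection{Koszul modules}
Let $S=\Sym(V)$, and let $\delta_p$ denote the Koszul differentials on
$S\otimes\bigwedge V$. The Koszul module of $K\subseteq V\wedge V$ is
\begin{equation}
\label{eq:def}
\Wey(V,K)=\coker\Big(S\otimes{\textstyle\bigwedge^3}V
\xrightarrow{\ \delta_3\ } S\otimes (V\wedge V)/K\Big),
\end{equation}
graded so that its generators lie in degree $0$. Thus $\Wey_q=0$ implies
$\Wey_{q+1}=0$.

Let $K^\perp\subseteq V^*\wedge V^*$ be the annihilator of $K$. The
resonance variety consists of $0$ and of those $a\in V^*$ for which some
$a\wedge b$ is a non-zero element of $K^\perp$. Hence $\RR(V,K)=\{0\}$
means that $\PP(K^\perp)$ is disjoint from the Grassmannian
$\GG=\Grass_2(V^*)$, which has dimension $2n-4$. We will use the
following result.

\begin{theorem}[{\cite[Theorem 3.1]{AFPRW}}]
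\label{thm:afprw}
If $n=\dim V\ge3$, then $\RR(V,K)=\{0\}$ if and only if
$\Wey_{n-3}(V,K)=0$.
\end{theorem}

\subsection{Closed forms}
We regard $\bigwedge^pV^*\otimes\Sym^qV^*$ as the space of differential
$p$-forms on $V$ whose coefficients are homogeneous polynomials of degree
$q$. For $u\in V$, let $\iota_u$ be the contraction with $u$, and let
$\partial_u$ be the derivative of the coefficients in the direction $u$.
Cartan's formula reads $\partial_u=d\iota_u+\iota_ud$.

Let $Z_q(V)$ be the space of closed $2$-forms with coefficients of degree
$q$. We say that $K$ {\em annihilates}\/ a $2$-form $\Phi$ if
$\Phi\in K^\perp\otimes\Sym V^*$. In that case, $K$ also annihilates
every $\partial_u\Phi$. The next lemma is a standard reformulation of
\eqref{eq:def}.

\begin{lemma}
\label{lem:dual}
The dual of $\Wey_q(V,K)$ is the space of forms in $Z_q(V)$ annihilated
by $K$.
\end{lemma}

\begin{proof}
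Identify $(\Sym^qV)^*$ with $\Sym^qV^*$ by letting $v\in V$ act as
$\partial_v$. Then the transpose of $\delta_3$ is the exterior
derivative. Hence $\Wey_q(V,K)^*$ is the kernel of $d$ on
$K^\perp\otimes\Sym^qV^*$.
\end{proof}

\section{The uniform vanishing range}
\label{sect:uniform}

In this section, we prove Theorem \ref{thm:uniform}. Throughout,
$c=\binom n2-m$ denotes the dimension of $K^\perp$.

\subsection{An upper bound}
The estimate below is the one that the complex of Buchsbaum and Rim
\cite{BR} gives for a module of finite length with a linear presentation.
We include a direct proof.

\begin{prop}
\label{prop:upper}
If $K\in U_{n,m}$, then $\Wey_c(V,K)=0$. Consequently,
$q(n,m)\le\min\{n-3,c\}$.
\end{prop}

\begin{proof}
We may assume $c\ge1$. On $X=\PP(V^*)\times\PP(K^\perp)$, we have
$H^0(\OO(q,1))=\Sym^qV\otimes(V\wedge V)/K$. Let $R\subseteq H^0(\OO(1,1))$
be the image of $\bigwedge^3V$ under $\delta_3$. A point $([a],[\omega])$
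is a common zero of $R$ if and only if $a\wedge\omega=0$, that is,
$\omega=a\wedge b$ for some $b$. Thus $R$ has no base points.

Since $\OO(1,1)$ is ample and $\dim X=n+c-2$, there is a subspace
$R'\subseteq R$ of dimension $n+c-1$ without base points. Its Koszul
complex, twisted by $\OO(c,1)$, is exact, with terms
\[
{\textstyle\bigwedge^i}R'\otimes\OO(c-i,1-i),\qquad 0\le i\le n+c-1 .
\]
For $2\le i\le c$, the sheaf $\OO_{\PP^{c-1}}(1-i)$ has no cohomology.
For $c<i\le n+c-1$, the sheaf $\OO_{\PP^{n-1}}(c-i)$ has no cohomology.
By the K\"unneth formula, the terms with $i\ge2$ have no cohomology
either. Therefore, $R'\otimes\Sym^{c-1}V\to H^0(\OO(c,1))$ is onto, and so
$\Wey_c(V,K)=0$. The last claim now follows from Theorem \ref{thm:afprw}.
\end{proof}

\subsection{Extremal subspaces}
A single family of examples attains both bounds at the same time.

\begin{example}
\label{ex:extremal}
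Suppose $1\le r\le n-3$, and pick linearly independent elements
$x_0,x_1,y_0,\dots,y_r$ in $V^*$. Let $L_r\subseteq V^*\wedge V^*$ be the
span of
\[
\omega_i=x_0\wedge y_i+x_1\wedge y_{i+1},\qquad 0\le i<r .
\]
If the scalars $t_i$ are not all zero, then $\sum t_iy_i$ and
$\sum t_iy_{i+1}$ are linearly independent, and so $\sum t_i\omega_i$
has rank $4$. Hence $\dim L_r=r$ and $\PP(L_r)\cap\GG=\emptyset$. On the
other hand,
\begin{equation}
\label{eq:extremal}
d\Big(\sum_{i=0}^r\frac{x_0^{r-i}x_1^i}{(r-i)!\,i!}\,dy_i\Big)=
\sum_{i=0}^{r-1}\frac{x_0^{r-1-i}x_1^i}{(r-1-i)!\,i!}\,\omega_i
\end{equation}
is a non-zero closed form in $L_r\otimes\Sym^{r-1}V^*$.
\end{example}

\begin{prop}
\label{prop:lower}
If $2n-3\le m\le\binom n2$, then $q(n,m)\ge\min\{n-3,c\}$.
\end{prop}

\begin{proof}
Set $r=\min\{n-3,c\}$; we may assume $r\ge1$. Let $L\subseteq V^*\wedge V^*$
be a subspace with $\PP(L)\cap\GG=\emptyset$ and $\dim L<c$. The affine
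cone $\widehat\GG$ has dimension $2n-3\le m$, so the cone
$L+\widehat\GG$ has dimension less than $c+m=\binom n2$. If $\omega$ lies
outside this cone, then $\PP(L+\C\omega)$ is again disjoint from $\GG$.

Starting from $L_r$ and repeating this step, we find $K\in U_{n,m}$ with
$K^\perp\supseteq L_r$. By \eqref{eq:extremal} and Lemma \ref{lem:dual},
$\Wey_{r-1}(V,K)\ne0$.
\end{proof}

This completes the proof of Theorem \ref{thm:uniform}.

\subsection{Representations and groups}
We record what the theorem gives in the two settings studied in
\cite{PS}.

\begin{corollary}
Suppose $\dim V\ge3$ and $q\ge\min\{\dim V-3,\dim K^\perp\}$.
\begin{enumerate}
\item Let $V$ be an irreducible module over a semisimple Lie algebra,
let $\lambda^*$ be the highest weight of $V^*$, and let $K$ be a
submodule of $V\wedge V$. Then $\Wey_q(V,K)=0$ if and only if $K^\perp$
has no summand of highest weight $2\lambda^*-\beta$, with $\beta$ a
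simple root and $(\lambda^*,\beta)\ne0$.
\item Let $G$ be a finitely generated group, let $V=H_1(G,\C)$, and let
$K^\perp$ be the kernel of the cup product. If $\RR(V,K)=\{0\}$, then the
Alexander invariant $B(G)=H_1(G',\C)$ satisfies $\gr_qB(G)=0$.
\end{enumerate}
\end{corollary}

\begin{proof}
The condition on weights is equivalent to $\RR(V,K)=\{0\}$ by
\cite[Corollary 1.3]{PS}, and $\dim\gr_qB(G)\le\dim\Wey_q(V,K)$ by
\cite[\S6.2]{PS}. Now apply Theorem \ref{thm:uniform}.
\end{proof}

\section{Generic Koszul modules}
\label{sect:generic}

In this section, we prove Theorem \ref{thm:generic} and Corollary
\ref{cor:generic}. The strategy is in the spirit of Hirschowitz's
{\em m\'ethode d'Horace}\/ \cite{Hi}. We place a few elements of $K$ in
special position, so that the problem splits into two smaller ones, and
we use the remaining elements to solve both.

\subsection{Systems and their cost}
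It is convenient to allow vector-valued forms.

\begin{definition}
A {\em system}\/ is a linear map $\phi\colon Y\to(V^*\wedge V^*)\otimes E$,
with $Y$ and $E$ finite-dimensional. A subspace $K\subseteq V\wedge V$
{\em detects}\/ $Y$ if $\phi(y)\in K^\perp\otimes E$ implies $y=0$. The
{\em cost}\/ $\kappa(Y)$ is the infimum of the dimensions of such
subspaces.
\end{definition}

Any finite-dimensional space of polynomial $2$-forms is a system, with
$\phi$ the inclusion. By Lemma \ref{lem:dual}, $\mu(n,q)=\kappa(Z_q(V))$;
we take this as the definition of $\mu(n,q)$ for all $n,q\ge0$. If $V'$
is a quotient of $V$, then pull-back embeds $Z_q(V')$ in $Z_q(V)$, and $K$
detects this subspace if and only if its image in $V'\wedge V'$ detects
$Z_q(V')$. So the subspace has cost $\mu(\dim V',q)$. In particular,
$\mu(n,q)$ is non-decreasing in $n$.

\begin{lemma}
\label{lem:open}
If two systems have cost at most $m$, then a single subspace of dimension
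at most $m$ detects both.
\end{lemma}

\begin{proof}
The span of $(k_1,\dots,k_m)\in(V\wedge V)^m$ detects $Y$ if and only if
the map $Y\to E^m$, $y\mapsto(\langle\phi(y),k_i\rangle)_i$, is
injective. This is an open condition on the tuple, and two non-empty
Zariski open subsets of $(V\wedge V)^m$ meet.
\end{proof}

\begin{lemma}
\label{lem:count}
For $n\ge3$ and $q\ge0$,
\[
\mu(n,q)\ge\frac{(n+q)(n-1)}{q+2}=n-1+\frac{(n-1)(n-2)}{q+2}
\ge\frac{n^2}{q+2}-\frac n2 .
\]
\end{lemma}

\begin{proof}
By the Poincar\'e lemma,
\[
\dim Z_q(V)=n\binom{n+q}{q+1}-\binom{n+q+1}{q+2}
=\frac{(n+q)(n-1)}{q+2}\,\dim\Sym^qV^* .
\]
If $K$ detects $Z_q(V)$, then this space embeds in $K^*\otimes\Sym^qV^*$,
which gives the first inequality. The second one amounts to
$(3n-2)/(q+2)\le(3n-2)/2$.
\end{proof}

\subsection{A bound in all degrees}
For subspaces $A,B\subseteq V^*$, let $\Omega_s(A,B)=A\otimes\Sym^sB$.
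This is the space of $1$-forms $\sum f_i\,d\alpha_i$ with $\alpha_i\in A$
and $f_i\in\Sym^sB$.

\begin{prop}
\label{prop:horace}
Let $a=\dim A$ and $b=\dim B$, and let $j,s\ge1$ be integers with
$a+b\le js$. Then $\kappa(d\Omega_s(A,B))\le j(b+s-1)$.
\end{prop}

\begin{proof}
We use induction on $s+b$. If $a=0$ or $b=0$, the space is zero. If
$s=1$, it is a space of constant forms of dimension at most $ab\le jb$,
and its cost equals its dimension. So assume $s\ge2$ and $a,b\ge1$.

Choose $u\in V\setminus B^\perp$, taking $u\in A^\perp$ if
$B\not\subseteq A$. Choose $x\in B$ with $x(u)=1$, and a subspace
$U\subseteq V$ of dimension at most $j$ such that $A'=A\cap U^\perp$ has
dimension $\max\{a-j,0\}$. Set $B'=B\cap u^\perp$, and consider
\[
Y_1=d\Omega_{s-1}(A',B),\qquad Y_2=d\Omega_s(A+\C x,B').
\]
The induction hypothesis applies to $Y_2$. It applies to $Y_1$ as well,
unless $A'=0$, in which case $Y_1=0$. By Lemma \ref{lem:open}, both are
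detected by a subspace $K_1$ of dimension at most $j(b+s-2)$. We claim
that $K=K_1+u\wedge U$ detects $d\Omega_s(A,B)$.

Let $\Phi=d\Psi$ be annihilated by $K$, where $\Psi\in\Omega_s(A,B)$, and
set $\Theta=\iota_u\Phi$. We have $\Phi\in(A\wedge B)\otimes\Sym^{s-1}B$,
and $\iota_u(A\wedge B)\subseteq A$ by the choice of $u$. Since
$u\wedge U$ annihilates $\Phi$, it follows that
$\Theta\in\Omega_{s-1}(A',B)$. Hence $\partial_u\Phi=d\Theta$ lies in
$Y_1$. It is annihilated by $K_1$, and therefore it is zero.

Write $\Theta=dG$, with $G$ homogeneous of degree $s$. If $v\in B^\perp$,
then $d(\partial_vG)=\partial_v\Theta=0$, and so $\partial_vG=0$, because
$s\ge2$. Furthermore, $\partial_uG=\iota_u\iota_u\Phi=0$. Thus
$G\in\Sym^sB'$.

Let $\pi\colon V\to V$ be the projection $v\mapsto v-x(v)u$. The form
$\Phi-dx\wedge dG$ is killed by $\iota_u$ and by $\partial_u$, so it
equals its pull-back along $\pi$. As $\pi^*x=0$, this pull-back is
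$\pi^*\Phi$. We conclude that
\[
\Phi=d(\pi^*\Psi-G\,dx).
\]
Since $\pi^*A\subseteq A+\C x$ and $\pi^*B=B'$, the form $\Phi$ lies in
$Y_2$. Hence $\Phi=0$.
\end{proof}

Since $Z_q(V)=d\Omega_{q+1}(V^*,V^*)$, the upper bound in Theorem
\ref{thm:generic}\eqref{g1} follows by taking $s=q+1$ and
$j=\lceil 2n/(q+1)\rceil$.

\subsection{Vector-valued polynomials}
The factor $2$ in this bound comes from the term $G\,dx$, which makes $A$
grow as $B$ shrinks. To get rid of it, we will contract $\Phi$ with
several vectors $u$ at once, and impose conditions that force all the
resulting polynomials $G$ to vanish.

Let $T$ be a vector space. A $T^*$-valued $1$-form $\Theta$ on $V$ is an
element of $T^*\otimes V^*\otimes\Sym V^*$. We say that a subspace
$R\subseteq T\otimes V$ annihilates $\Theta$ if
$\Theta\in R^\perp\otimes\Sym V^*$.

The next lemma is a statement about general matrices of linear forms, of
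the kind studied by Coskun, Huizenga, and Smith in \cite{CHS}. Semistable
bundles on an elliptic curve are used in a related way by Hein, in his
appendix to \cite{Br}.

\begin{lemma}
\label{lem:steiner}
Let $j\ge1$ and $1\le k<N$. Suppose $\dim T=N$, and let $A\subseteq V^*$
have dimension $jk$. If $R$ is spanned by $N(j+1)$ general elements of
$T\otimes V$, then the only $G\in T^*\otimes\Sym^kA$ such that $R$
annihilates $dG$ is $G=0$.
\end{lemma}

\begin{proof}
The condition is open, so one example suffices. If $jk=1$, take
$R=T\otimes v$ with $v\notin A^\perp$. Otherwise, let $C$ be an elliptic
curve. By \cite{At}, it carries a semistable bundle $F$ of rank $jk-1$
and degree $jN$. The slope of $F$ exceeds $1$, so $H^1(F(-p))=0$ for all
$p\in C$, and $F$ is globally generated. Since $C$ is a curve, $jk$
general sections generate $F$. Dualizing, we get an exact sequence
\[
0\to F^*\to A\otimes\OO_C\to L\to0,
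\]
where $L$ is a line bundle of degree $jN$. Composing
$d\colon\Sym^kA\to A\otimes\Sym^{k-1}A$ with the map to $L$ gives an
exact sequence
\begin{equation}
\label{eq:sym}
0\to\Sym^kF^*\to\Sym^kA\otimes\OO_C\to L\otimes\Sym^{k-1}A .
\end{equation}

Let $M$ be a line bundle of degree $N$, and identify $T^*$ with $H^0(M)$.
In characteristic zero, symmetric powers of semistable bundles are
semistable \cite[\S3.2]{HL}. Thus $M\otimes\Sym^kF^*$ is semistable, of
slope $N-kjN/(jk-1)<0$, and has no non-zero sections. By \eqref{eq:sym},
the composite
\[
T^*\otimes\Sym^kA\xrightarrow{\ d\ }T^*\otimes A\otimes\Sym^{k-1}A
\longrightarrow H^0(M\otimes L)\otimes\Sym^{k-1}A
\]
is injective. As $h^0(M\otimes L)=N(j+1)$, the second map is given by
$N(j+1)$ elements of $T\otimes A^*$. Any lifts of these to $T\otimes V$
provide the required example.
\end{proof}

\subsection{The leading term}
Set $e(j,N)=(2j+1)\binom{N+1}{2}$.

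\begin{prop}
\label{prop:leading}
For all $j\ge0$ and $N\ge2$, we have $\mu(jN,N-2)\le Nj^2+e(j,N)$.
\end{prop}

\begin{proof}
We use induction on $j+N$, the case $j=0$ being trivial. Let $j\ge1$ and
$\dim V=jN$. Fix a subspace $T\subseteq V$ of dimension $N$, and a flag
$A_1\subset\dots\subset A_{N-1}\subset V^*$ with $\dim A_k=jk$. Choose
$R\subseteq T\otimes V$, of dimension at most $N(j+1)$, which satisfies
the conclusion of Lemma \ref{lem:steiner} for all the $A_k$.

For $1\le k<N$ and $A_k\subseteq B\subseteq V^*$, set
\[
Y_k(B)=\{\Theta\in T^*\otimes\Omega_{k-1}(A_k,B)\mid
\text{$R$ annihilates $\Theta$}\}.
\]
We view this space as a system by means of the map $\Theta\mapsto d\Theta$.
We first show, by a second induction on $k+\dim B$, that
\begin{equation}
\label{eq:claim}
\kappa(Y_k(B))\le j\dim B+e(j,k).
\end{equation}

If $k=1$, every $\Theta\in Y_1(B)$ is of the form $dG$ with
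$G\in T^*\otimes A_1$. Hence $Y_1(B)=0$, by the choice of $R$.

Next, suppose $k\ge2$ and $B=A_k$. The components of $\Theta\in Y_k(A_k)$
are then forms on $V/A_k^\perp$, a space of dimension $jk$. Since $k<N$,
the first induction provides a subspace $K$, of dimension at most
$kj^2+e(j,k)$, which detects $Z_{k-2}(V/A_k^\perp)$. If $K$ annihilates
$d\Theta$, then $d\Theta=0$. Thus $\Theta=dG$ with
$G\in T^*\otimes\Sym^kA_k$, and $G=0$ by the choice of $R$. This proves
\eqref{eq:claim} in this case.

Finally, suppose $k\ge2$ and $B\ne A_k$. Choose
$u\in A_k^\perp\setminus B^\perp$, and a $j$-dimensional subspace
$U\subseteq V$ with $A_k\cap U^\perp=A_{k-1}$. Note that
$e(j,k-1)+j\le e(j,k)$. By the second induction and Lemma
\ref{lem:open}, some subspace $K_1$ of dimension at most
$j(\dim B-1)+e(j,k)$ detects both $Y_{k-1}(B)$ and $Y_k(B\cap u^\perp)$.
Let $\Theta\in Y_k(B)$, and assume that $K_1+u\wedge U$ annihilates
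$d\Theta$. Since $\iota_u\Theta=0$, we have
$\partial_u\Theta=\iota_ud\Theta$, and this $1$-form vanishes on the
vectors of $U$. It is also annihilated by $R$, so it lies in
$Y_{k-1}(B)$. Its differential $\partial_ud\Theta$ is annihilated by
$K_1$; hence $\partial_u\Theta=0$. Consequently,
$\Theta\in Y_k(B\cap u^\perp)$, and so $\Theta=0$. This proves
\eqref{eq:claim}.

We now return to the main induction. The space $V/T$ has dimension
$(j-1)N$. By \eqref{eq:claim} and Lemma \ref{lem:open}, there is a
subspace $K_2$ which detects both $Y_{N-1}(V^*)$ and $Z_{N-2}(V/T)$, with
\[
\dim K_2\le\max\{Nj^2+e(j,N-1),\ N(j-1)^2+e(j-1,N)\}.
\]
Let $\overline R$ be the image of $R$ in $V\wedge V$, and set
\[
K=K_2+T\wedge A_{N-1}^\perp+\overline R .
\]
Suppose $K$ annihilates $\Phi\in Z_{N-2}(V)$, and let $\Theta$ be the
$T^*$-valued $1$-form $u\mapsto\iota_u\Phi$. The last two summands of $K$
ensure that $\Theta\in Y_{N-1}(V^*)$. The components of $d\Theta$ are the
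forms $\partial_u\Phi$, which are annihilated by $K_2$. Hence $\Theta=0$.
Thus $\iota_u\Phi=0$ and $\partial_u\Phi=0$ for all $u\in T$, which means
that $\Phi\in Z_{N-2}(V/T)$. Therefore $\Phi=0$, and $K$ detects
$Z_{N-2}(V)$.

It remains to count. We have $\dim K\le\dim K_2+N(2j+1)$, while
\begin{align*}
Nj^2+e(j,N-1)+N(2j+1)&=Nj^2+e(j,N),\\
N(j-1)^2+e(j-1,N)+N(2j+1)&=Nj^2+e(j,N)-N(N-1).
\end{align*}
This completes the proof.
\end{proof}

\subsection{The generic vanishing degree}
We can now assemble the results announced in the Introduction.

\begin{proof}[Proof of Theorem \ref{thm:generic}]
The lower bounds are those of Lemma \ref{lem:count}, and the upper bound
in \eqref{g1} was deduced from Proposition \ref{prop:horace}. Set $N=q+2$
and $j=\lceil n/N\rceil$, so that $2\le N\le n$ and $n\le jN\le n+N$. By
monotonicity of $\mu$ and Proposition \ref{prop:leading},
\[
\mu(n,q)\le\frac{(n+N)^2}{N}+\frac{(2n+3N)(N+1)}2
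\le\frac{n^2}N+3n+\frac{5n(N+1)}2\le\frac{n^2}N+6nN .
\]
For the last assertion, use \eqref{g2} if $N\le\sqrt n$, and \eqref{g1}
otherwise.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:generic}]
The integer $\qexp$ is the least $q\ge0$ such that
$m\ge n-1+(n-1)(n-2)/(q+2)$. Hence $\qexp\le\qgen$, by Lemma
\ref{lem:count}.

If $m\le6n$, then $\qgen\le n-3\le6n^2/m$. If $m>6n$, set
$j=\lfloor m/(2n)\rfloor$ and $q=\lceil2n/j\rceil-1$. Then $j\ge3$ and
$j\ge3m/(8n)$, so $q\le n$ and $q\le6n^2/m$. Proposition
\ref{prop:horace} gives $\mu(n,q)\le j(n+q)\le m$, whence $\qgen\le q$.

Finally, let $N=\qexp+3$, and assume $7N^3\le n$. By the last inequality
in Lemma \ref{lem:count} and Theorem \ref{thm:generic}\eqref{g2},
\[
m\ge\frac{n^2}{N-1}-\frac n2\ge\frac{n^2}N+\frac{n^2}{N^2}-\frac n2
\ge\frac{n^2}N+6nN\ge\mu(n,N-2).
\]
Thus $\qgen\le N-2$.
\end{proof}

\section{Duality and parity}
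\label{sect:parity}

In this section, $n\ge5$ and $q=n-4$. We combine the description of Koszul
modules on $\GG$ from \cite{AFPRW} with a classical principle: self-dual
Cohen--Macaulay modules give rise to symmetric or skew-symmetric
matrices (see for instance \cite{Be}).

\subsection{A self-dual module}
Let $\QQ$ be the tautological rank $2$ quotient of $V\otimes\OO_\GG$, so
that $\det\QQ=\OO(1)$ and $\omega_\GG=\OO(-n)$. The Pl\"ucker ring
$\Gamma=\bigoplus_iH^0(\OO(i))$ is Gorenstein of dimension $2n-3$, with
canonical module $\Gamma(-n)$, and $\Gamma_1=V\wedge V$. Consider the
graded $\Gamma$-module
\[
M=\bigoplus_{i\in\Z}H^0(\GG,(\Sym^q\QQ)(i)).
\]
As shown in \cite[\S3.2]{AFPRW}, we have $M_0=\Sym^qV$ and
\begin{equation}
\label{eq:wm}
\Wey_q(V,K)=M_1/KM_0 .
\end{equation}
The rule $\langle a^q,b^q\rangle=(a\wedge b)^q$ defines a perfect,
$(-1)^q$-symmetric pairing $\Sym^q\QQ\otimes\Sym^q\QQ\to\OO(q)$. It
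induces a pairing $M_i\times M_j\to\Gamma_{i+j+q}$, which identifies $M$
with $\Hom_\Gamma(M,\Gamma)$, up to a shift in degree.

\begin{lemma}
\label{lem:mcm}
The $\Gamma$-module $M$ is maximal Cohen--Macaulay, and $M_i=0$ for $i<0$.
\end{lemma}

\begin{proof}
By Bott's theorem (see \cite[\S3.1]{AFPRW}), the bundle $(\Sym^q\QQ)(i)$
has no higher cohomology for $i\ge0$, and no cohomology at all for
$2-n\le i\le-1$. If $i\le1-n$, its Serre dual is $(\Sym^q\QQ)(i')$, with
$i'=-q-i-n\ge2-n$; so it has cohomology only in degree $2n-4$. Thus no
twist has intermediate cohomology, and no negative twist has sections.
\end{proof}

\subsection{A bilinear form}
We now express $\dim\Wey_{n-4}(V,K)$ as a corank.

\begin{prop}
\label{prop:form}
For each $K\in U_{n,2n-2}$, there is a $(-1)^n$-symmetric bilinear form
on $\Sym^{n-4}V$ whose corank equals $\dim\Wey_{n-4}(V,K)$.
\end{prop}

\begin{proof}
The linear system $K$ has no base points on $\GG$. Since $\dim\GG=2n-4$,
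the same is true of a general hyperplane $K'\subset K$. Write
$K=K'\oplus\C\omega$. The polynomial ring $P=\Sym K'$ is a Noether
normalization of $\Gamma$, and $M$ is a free $P$-module, by Lemma
\ref{lem:mcm}.

By duality for finite maps, $\Hom_P(\Gamma,P(-2n+3))\cong\Gamma(-n)$.
Hence $\Hom_P(\Gamma,P)$ is a free $\Gamma$-module, with a generator
$\tau$ which lowers degrees by $n-3$. In view of the isomorphisms
\[
\Hom_\Gamma(M,\Gamma)\cong\Hom_\Gamma(M,\Hom_P(\Gamma,P))\cong\Hom_P(M,P),
\]
the $P$-bilinear form $\tau\langle f,g\rangle$ on $M$ is perfect. It sends
$M_i\times M_j$ to $P_{i+j-1}$. As $M$ is free, this form stays perfect on
$\overline M=M/K'M$. In particular, it puts $\overline M_0=\Sym^qV$ and
$\overline M_1$ in duality.

Now set $\beta(f,g)=\tau\langle f,\omega g\rangle
=\tau(\omega\langle f,g\rangle)$, for $f,g\in M_0$. This form is
$(-1)^q$-symmetric. Under the above duality, it corresponds to the map
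$\omega\colon\overline M_0\to\overline M_1$, whose cokernel is
$\Wey_q(V,K)$, by \eqref{eq:wm}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:parity}]
For $n$ odd, the form from Proposition \ref{prop:form} is skew-symmetric,
and so it has even rank. Since $\dim\Sym^{n-4}V=\binom{2n-5}{n-4}$, the
congruence follows.

If $n=2^k+1$ with $k\ge2$, this binomial coefficient equals
$\binom{2^{k+1}-3}{2^k}$. It is odd by Lucas' theorem, because
$2^k\le2^{k+1}-3<2^{k+1}$. Thus $\Wey_{n-4}(V,K)\ne0$ for
$K\in U_{n,2n-2}$. For any other $K$ of dimension $2n-2$, even
$\Wey_{n-3}(V,K)$ is non-zero, by Theorem \ref{thm:afprw}.
\end{proof}

\section{Koszul modules of large regularity}
\label{sect:reg}

Recall that the regularity of a graded $S$-module $M$ is the largest $r$
such that $\Tor_i^S(M,\C)_{i+r}\ne0$ for some $i$. The next result shows
that Koszul modules are at least as complicated as ideals of quadrics.

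\begin{prop}
\label{prop:quadrics}
Let $I\subset P=\Sym(U)$ be an ideal generated by quadrics, with
$\reg(P/I)\ge2$. There is a pair $(V,K)$ with $\dim V=2\dim U$ and
$\reg\Wey(V,K)\ge\reg(P/I)-2$.
\end{prop}

\begin{proof}
Let $V=U\oplus U'$, where $U'$ is a copy of $U$. Let
$J\subseteq U\wedge U'\cong U\otimes U$ be the preimage of $I_2$ under the
multiplication map, and set $K=(U\wedge U)\oplus J$. Giving $U$ weight $0$
and $U'$ weight $1$ defines a second grading,
$\Wey(V,K)=\bigoplus_{w\ge0}\Wey^{(w)}$. Since $U\wedge U\subseteq K$, we
have $\Wey^{(0)}=0$.

Let $\m\subset P$ be the ideal generated by $U$. By \eqref{eq:def}, the
$P$-module $\Wey^{(1)}$ is the quotient of $P\otimes U\otimes U'$ by the
submodule generated by $J$ and by the elements
$u_1\otimes u_2\otimes u'-u_2\otimes u_1\otimes u'$. Dividing by the
latter elements leaves $\m\otimes U'$. The skew-symmetric tensors in $J$
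generate the kernel of the multiplication map $\m\otimes U'\to\m^2$, and
the image of $J$ in $\m^2$ is $I_2$. Hence $\Wey^{(1)}\cong(\m^2/I)(2)$.

The weight $1$ part of the Koszul complex $\bigwedge V\otimes\Wey(V,K)$ is
$\bigwedge U\otimes\Wey^{(1)}$. Therefore, $\Tor_i^P(\Wey^{(1)},\C)$ is a
direct summand of $\Tor_i^S(\Wey(V,K),\C)$, and
$\reg\Wey(V,K)\ge\reg(\m^2/I)-2$. Finally, the exact sequence
$0\to\m^2/I\to P/I\to P/\m^2\to0$ gives
$\reg(P/I)\le\max\{\reg(\m^2/I),1\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reg}]
Koh \cite{Koh} constructs an ideal in $22r-1$ variables, generated by
quadrics and one linear form, which has a minimal first syzygy of degree
at least $2^{2^{r-1}}$. Dividing by the linear form, we get an ideal $I$
generated by quadrics in a polynomial ring $P$ with $22r-2$ variables,
such that $\reg(P/I)\ge2^{2^{r-1}}-2$. Now apply Proposition
\ref{prop:quadrics}.
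\end{proof}

\begin{thebibliography}{99}

\bibitem{AFPRW-green} M.~Aprodu, G.~Farkas, S.~Papadima, C.~Raicu,
J.~Weyman, {\em Koszul modules and Green's conjecture}, Invent. Math.
\textbf{218} (2019), 657--720.

\bibitem{AFPRW} M.~Aprodu, G.~Farkas, S.~Papadima, C.~Raicu, J.~Weyman,
{\em Topological invariants of groups and Koszul modules}, Duke Math. J.
\textbf{171} (2022), 2013--2046; arXiv:1806.01702.

\bibitem{AFRS} M.~Aprodu, G.~Farkas, C.~Raicu, A.~I.~Suciu,
{\em The effective Chen ranks conjecture}, arXiv:2512.10160.

\bibitem{At} M.~F.~Atiyah, {\em Vector bundles over an elliptic curve},
Proc. London Math. Soc. (3) \textbf{7} (1957), 414--452.

\bibitem{Be} A.~Beauville, {\em Determinantal hypersurfaces}, Michigan
Math. J. \textbf{48} (2000), 39--64.

\bibitem{Br} H.~Brenner, {\em Looking out for stable syzygy bundles}, with
an appendix by G.~Hein, Adv. Math. \textbf{219} (2008), 401--427.

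\bibitem{BR} D.~A.~Buchsbaum, D.~S.~Rim, {\em A generalized Koszul
complex. II. Depth and multiplicity}, Trans. Amer. Math. Soc.
\textbf{111} (1964), 197--224.

\bibitem{CHS} I.~Coskun, J.~Huizenga, G.~Smith, {\em Stability and
cohomology of kernel bundles on projective space}, arXiv:2204.10247.

\bibitem{Hi} A.~Hirschowitz, {\em La m\'ethode d'Horace pour
l'interpolation \`a plusieurs variables}, Manuscripta Math. \textbf{50}
(1985), 337--388.

\bibitem{HL} D.~Huybrechts, M.~Lehn, {\em The geometry of moduli spaces of
sheaves}, second edition, Cambridge Univ. Press, Cambridge, 2010.

\bibitem{Koh} J.~Koh, {\em Ideals generated by quadrics exhibiting double
exponential degrees}, J. Algebra \textbf{200} (1998), 225--245.

\bibitem{PS} S.~Papadima, A.~I.~Suciu, {\em Vanishing resonance and
representations of Lie algebras}, J. Reine Angew. Math. \textbf{706}
(2015), 83--101; arXiv:1207.2038.

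\bibitem{RV} C.~Raicu, K.~VandeBogert, {\em Stable sheaf cohomology on
flag varieties}, arXiv:2306.14282.

\end{thebibliography}

\end{document}
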